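\documentclass[11pt,a4paper]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}

\newcommand{\qns}{\ensuremath{\mathsf{Q}\text{-}\mathsf{NS}}}
\newcommand{\qsa}{\ensuremath{\mathsf{Q}\text{-}\mathsf{SA}}}
\newcommand{\qsos}{\ensuremath{\mathsf{Q}\text{-}\mathsf{SOS}}}
\newcommand{\qpc}{\ensuremath{\mathsf{Q}\text{-}\mathsf{PC}}}
\newcommand{\qures}{\ensuremath{\mathsf{QU}\text{-}\mathsf{Res}}}
\newcommand{\expns}{\ensuremath{\forall\mathsf{Exp}{+}\mathsf{NS}}}
\newcommand{\Eq}{\mathsf{Equality}}
\newcommand{\IEq}{\mathsf{IEq}}
\newcommand{\Slice}{\mathsf{Slice}}
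\newcommand{\Disj}{\mathsf{Disj}}
\newcommand{\Par}{\mathsf{Parity}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\cost}{cost}
\renewcommand{\phi}{\varphi}

\title{Strategies, Size and Degree in\\ Semi-Algebraic Proof Systems for QBF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We characterise genuine proof size in the QBF versions of Nullstellensatz, Sherali-Adams and Sum-of-Squares by \emph{signed strategies}, and prove that no model computing a single countermodel can do the same. We show that Q-size is at least cost, which raises the lower bound for the Equality formulas from $\exp(\Omega(n))$ to $2^n$, within a factor $2$ of the optimum. We also determine the size-degree trade-off for $\qsos$. The previously stated bound $O(\sqrt{n\log s})$ is optimal for prefixes $\exists\forall\exists$, while for $\exists\forall\exists\forall$ it is false and the right bound is $\Theta(n)$. Finally, $\qns$ and $\qures$ are incomparable in Q-size.
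\end{abstract}

\section{Introduction}

Nullstellensatz, Sherali-Adams and Sum-of-Squares refute a propositional formula by a single polynomial identity. Beyersdorff, Bonacina, Kasche, Mahajan and Spachmann \cite{BBKMS} extended them to quantified Boolean formulas (QBF) by allowing one more term $q_u(1-2u)$ for each universal variable $u$. The resulting systems are called $\qns$, $\qsa$ and $\qsos$. The number of monomials in the $q_u$, the \emph{Q-size}, measures the hardness that is due to quantification.

The lower bounds of \cite{BBKMS} come from strategy extraction into polynomial threshold functions, from pseudo-expectations, and from a size-degree relation. They include the bound $\exp(\Omega(n))$ for the formulas $\Eq_n$. That paper closes with three questions. Which computational model characterises $\qsos$ and $\qns$, as decision lists do for $\qures$ \cite{BBMP} and $\qpc$ \cite{BHKS} under bounded alternation? Are $\qns$ and $\qures$ incomparable in Q-size? How do the systems relate to the expansion-based ones of \cite{CCKS}? In this work we sharpen the lower bounds, answer the first two questions, and answer the third for $\expns$.

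Regarding strategy extraction, we show that refutations are essentially mixed strategies of the universal player in which probabilities may be negative. The size of such a \emph{signed strategy} characterises Q-size for every prefix, and under bounded alternation the strategy can be written as a short table of polynomials (Theorem~\ref{thm:char}). The same convexity argument shows that Q-size is at least the \emph{cost} of the QBF (Theorem~\ref{thm:cost}). Cost was introduced for line-based systems in \cite{BBH}, where it is shown to bound proof size in $\qures$, and its square root to bound proof size in $\qpc$. For $\Eq_n$ we obtain that the least Q-size lies between $2^n$ and $2^{n+1}-2$.

A signed strategy represents many countermodels at once, whereas the models in \cite{BBMP,BHKS,BBCP} compute exactly one. We prove that this difference cannot be removed. No complexity measure on countermodels characterises $\qsos$ or $\qns$, even on QBFs with two universal variables (Corollary~\ref{cor:nomodel}).

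Regarding degree, \cite[Theorem~3.11]{BBKMS} states that a $\qsos$ refutation of Q-size $s$ in $n$ variables yields one of existential Q-degree $O(\sqrt{n\log s})$. We show that this holds exactly when the prefix avoids the pattern $\exists\forall\exists\forall$, and that it is then optimal for all $n^3\le s\le 2^n$ (Theorem~\ref{thm:degree}). With that pattern, polynomial Q-size is compatible with degree $\Omega(n)$. The applications in \cite{BBKMS} have prefix $\exists\forall\exists$ and remain valid. Our degree lower bounds use a linear form due to Sherstov \cite{She13,She21}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:signed} proves the characterisation and the lower bound by cost. Section~\ref{sec:degree} determines the size-degree trade-off. Section~\ref{sec:sim} proves the incomparability results, and Section~\ref{sec:limits} rules out a characterisation by single countermodels. Section~\ref{sec:concl} lists what remains open.

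\section{Preliminaries}
\label{sec:prelim}

\paragraph{QBF preliminaries.}
We write a QBF as
\[
\Phi=\exists X_1\forall U_1\cdots\exists X_k\forall U_k\exists T.\ \phi ,
\]
where $\phi$ is a CNF and $X_1,T$ may be empty. Put $X=\bigcup_jX_j$ and $U=\bigcup_jU_j$. A pair $(\alpha,\mu)\in\{0,1\}^X\times\{0,1\}^U$ is \emph{feasible} if it extends to a model of $\phi$. A \emph{countermodel} is a map $f\colon\{0,1\}^X\to\{0,1\}^U$ such that no pair $(\alpha,f(\alpha))$ is feasible and the $U_j$-part $f_j$ of $f$ depends only on $X_1,\dots,X_j$. Following \cite{BBH}, $\cost(\Phi)$ is the minimum over all countermodels of $\max_j|\mathrm{range}(f_j)|$.

We often give a matrix as a condition on $X\cup U$. It may be read as the canonical CNF of the condition, which has no further variables, or as a Tseitin encoding with its auxiliary variables in $T$. The feasible pairs are the same in both cases.

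The system $\qures$ has the resolution rule and the reduction rule. The latter derives $C$ from $C\lor l$ if $l$ is a universal literal to the right of all variables of $C$. The Q-size of a $\qures$ refutation is its number of reductions.

\paragraph{Algebraic proof systems.}
Polynomials have rational coefficients and may contain twin variables $\overline v$. We evaluate them at Boolean points with $\overline v=1-v$, so a monomial is a product of literals. Let $\enc(\phi)$ contain, for each clause, the monomial that is $1$ exactly when the clause is false, and all polynomials $v^2-v$ and $v+\overline v-1$. A refutation of $\Phi$ is an identity
\[
\sum_{p\in\enc(\phi)}q_pp+\sum_{u\in U}q_u(1-2u)+q+1=0
\]
in which $q_u$ contains only variables to the left of $u$. In $\qns$ we have $q=0$, in $\qsa$ the coefficients of $q$ are non-negative, and in $\qsos$ the polynomial $q$ is a sum of squares. The \emph{size} counts the monomials in $q$ and in all $q_p,q_u$, and the \emph{Q-size} counts only those in the $q_u$. The \emph{existential Q-degree} is the largest number of existential variables in a monomial of some $q_u$.

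We call an expression $h=\sum_{u\in U}q_u(2u-1)$ with such polynomials $q_u$ a \emph{score}. Its \emph{size} and \emph{degree} are the Q-size and existential Q-degree just defined. A score is \emph{positive} if $h>0$ on all feasible pairs, and it is a \emph{unit score} if $h=1$ on all of them. A positive score can be scaled so that $h\ge1$ on all feasible pairs.

\begin{fact}[{\cite[Theorems 3.2, 3.7 and 7.2]{BBKMS}}]
\label{fact:score}
A QBF has a $\qsos$ refutation, or equivalently a $\qsa$ refutation, of Q-size at most $s$ and existential Q-degree at most $d$ if and only if it has a positive score of size at most $s$ and degree at most $d$. The same holds for $\qns$ and unit scores. A QBF with a positive score is false.
\end{fact}

The cited results are phrased for size. Their proofs only rescale the $q_u$, so they preserve degree too. All statements below on Q-size and degree in $\qsos$ therefore also hold for $\qsa$.

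We use the symmetrisation lemma of Minsky and Papert \cite{MP}: the average of a polynomial of degree $d$ over the points of Hamming weight $t$ is a polynomial in $t$ of degree at most $d$. We write $[A]\in\{0,1\}$ for the truth value of $A$. Logarithms are binary.

\section{Strategy extraction via signed strategies}
\label{sec:signed}

A mixed strategy of the universal player gives each response $\mu$ a probability depending on the existential moves. We keep the linear constraints on these probabilities, known in game theory as the sequence form \cite{vS}, and drop non-negativity.

\begin{defi}[signed strategy]
For a polynomial $p(X,U)$ and an assignment $\nu$ to $U_1\cup\dots\cup U_j$, let $p_\nu=\sum_{\mu\supseteq\nu}p(X,\mu)$. We call $p$ a \emph{signed strategy} if $p_\emptyset=1$ and each such $p_\nu$ depends, as a function, only on $X_1,\dots,X_j$. It is \emph{winning} if $p\le0$ on all feasible pairs, and \emph{exactly winning} if $p=0$ on all of them. Its \emph{size} is its number of monomials. It is \emph{tabular} if every monomial contains a literal of every universal variable.
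\end{defi}

A tabular strategy is just a list of responses $\mu$, each with a polynomial $p_\mu(X)$. Given a winning signed strategy, the universal player can always extend the current assignment to the next block so that $p_\nu$ stays positive. Every way of doing so wins.

\begin{thm}[characterisation]
\label{thm:char}
Let $\Phi$ be a false QBF with $k$ universal blocks, and let $s$ be the least Q-size of its $\qsos$ (resp.\ $\qns$) refutations. Let $\sigma$ be the least size of a winning (resp.\ exactly winning) signed strategy, and $\tau$ the least size of a tabular one. Then
\[
s\le|U|\,\sigma,\qquad \sigma\le 2s+1,\qquad \sigma\le\tau\le(s+1)^{k+1}.
\]
\end{thm}

\begin{proof}
Let $h$ be a score of size $s$ with $h\ge1$ (resp.\ $h=1$) on feasible pairs. Write $h=h_1+\dots+h_k$ with $h_j=\sum_{u\in U_j}q_u(2u-1)$, and let $s_j$ be the size of $h_j$. Splitting each monomial gives
\begin{equation}
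\label{eq:split}
h_j=\sum_{i=1}^{s_j}a_i\,b_i ,
\end{equation}
where $a_i$ is a product of literals to the left of $U_j$, and $b_i$ is a function of $U_j$ containing the coefficient and the factor $2u-1$. The other literals in $b_i$ precede $u$, so $b_i$ has mean $0$ under the uniform distribution.

For each $j$, let $\lambda_j$ be any rational distribution on $\{0,1\}^{U_j}$ under which all the $b_i$ have mean $0$. Let $\lambda$ be the product of the $\lambda_j$, and set
\[
p(X,\mu)=\lambda(\mu)\,\bigl(1-h(X,\mu)\bigr).
\]
Summing over $U_k,U_{k-1},\dots,U_{j+1}$ in this order gives $p_\nu=\lambda(\nu)(1-h_1-\dots-h_j)|_\nu$. Hence $p$ is a signed strategy, and it is winning (resp.\ exactly winning).

With uniform $\lambda_j$ we get $p=2^{-|U|}(1-h)$, so $\sigma\le2s+1$. Moreover, the origin lies in the convex hull of the vectors $(b_i(\nu))_i\in\mathbb Q^{s_j}$. By Carath\'eodory's theorem we can choose $\lambda_j$ with support of size at most $s_j+1$. Then at most $(s+1)^k$ polynomials $p_\mu$ are non-zero, and each has at most $s+1$ monomials. This bounds $\tau$, and $\sigma\le\tau$ is trivial.

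Conversely, let $p$ be a signed strategy of size $\sigma$, and let $u_1,\dots,u_m$ be the universal variables in order. Let $g_i$ be the average of $2^mp$ over $u_{i+1},\dots,u_m$, so that $g_0=1$ and $g_m=2^mp$. If $u_i\in U_j$, then $g_i$ does not depend on $X_{j+1},\dots,X_k$, and we set these variables to $0$ in it. Put
\[
q_{u_i}=\tfrac12\bigl(g_i|_{u_i=0}-g_i|_{u_i=1}\bigr).
\]
This polynomial contains only variables to the left of $u_i$, and each monomial of $p$ contributes at most one monomial to it. Since $q_{u_i}(2u_i-1)=g_{i-1}-g_i$, the resulting score equals $1-2^mp$. It is positive if $p$ is winning, and a unit score if $p$ is exactly winning.
\end{proof}

\subsection{Lower bounds via cost}

Monomials are non-negative, and this lets us save one point in Carath\'eodory's theorem. The argument is the one that gives small supports in matrix games \cite{SS}.

\begin{thm}[size-cost]
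\label{thm:cost}
Let $\Phi$ have a $\qsos$ refutation in which the $q_u$ with $u\in U_j$ contain $s_j$ monomials in total. Then $\Phi$ has a countermodel with $|\mathrm{range}(f_j)|\le\max\{1,s_j\}$ for all $j$. In particular, if $\cost(\Phi)\ge2$, then every $\qns$, $\qsa$ or $\qsos$ refutation of $\Phi$ has Q-size at least $\cost(\Phi)$.
\end{thm}

\begin{proof}
Let $h=\sum_jh_j$ be the positive score of the refutation. If $s_j=0$, let $R_j$ consist of any one assignment to $U_j$. Otherwise use eq.~\eqref{eq:split}, and let $K\subseteq\mathbb R^{s_j}$ be the convex hull of the vectors $(b_i(\nu))_i$ for $\nu\in\{0,1\}^{U_j}$. As $0\in K$, there is a largest $\gamma\ge0$ with $-\gamma\one\in K$. This point is not interior to $K$, so it lies in a face of dimension at most $s_j-1$ (possibly $K$ itself). By Carath\'eodory's theorem there is a distribution on a set $R_j$ of at most $s_j$ assignments under which every $b_i$ has mean $-\gamma$.

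Since $a_i\ge0$, the mean of $h_j$ under this distribution is at most $0$, whatever values the earlier variables have. The universal player can thus always answer with some $\nu\in R_j$ that makes $h_j\le0$. At the end $h\le0$, so the resulting pair is not feasible.
\end{proof}

Every lower bound on cost, such as that for the random QBFs of \cite{BBH}, is thus a lower bound for $\qsos$. The basic example, also from \cite{BBH}, is
\[
\Eq_n=\exists x_1\cdots x_n\forall u_1\cdots u_n\exists t_1\cdots t_n.\ \bigwedge_{i=1}^n\bigl(t_i\to(x_i\ne u_i)\bigr)\land\bigvee_{i=1}^nt_i .
\]
The next result improves the bound $\exp(\Omega(n))$ of \cite[Theorem~5.3]{BBKMS}.

\begin{cor}
\label{cor:eq}
In each of $\qns$, $\qsa$ and $\qsos$, the least Q-size of a refutation of $\Eq_n$ is at least $2^n$ and at most $2^{n+1}-2$.
\end{cor}

\begin{proof}
A pair $(x,u)$ is feasible exactly when $x\ne u$. So the only countermodel is the identity and the cost is $2^n$. For the upper bound let $e_i=\prod_{j\le i}(x_ju_j+\overline x_j\overline u_j)$. Then
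\begin{equation}
\label{eq:telescope}
\sum_{i=1}^n2^{i-1}e_{i-1}(\overline x_i-x_i)(2u_i-1)=\sum_{i=1}^n(2^{i-1}e_{i-1}-2^ie_i)=1-2^ne_n ,
\end{equation}
and the left-hand side is a unit score of size $\sum_{i=1}^n2^i$.
\end{proof}

\section{Existential Q-degree versus Q-size}
\label{sec:degree}

We first give a small counterexample to the size-degree relation for general prefixes. It is an interleaved version of $\Eq_n$, of a kind used against expansion systems in \cite{BB}:
\[
\IEq_n=\exists x_1\forall u_1\exists t_1\cdots\exists x_n\forall u_n\exists t_n.\ \bigwedge_{i=1}^n\bigl(t_i\leftrightarrow(x_i\leftrightarrow u_i)\bigr)\land\bigvee_{i=1}^n\lnot t_i .
\]

\begin{prop}
\label{prop:ieq}
$\IEq_n$ has a $\qns$ refutation of Q-size $2n$ and size $O(n)$. Every $\qsos$ refutation of it has existential Q-degree at least $n$.
\end{prop}

\begin{proof}
Let $h$ be the score in eq.~\eqref{eq:telescope} with $e_{i-1}$ replaced by $t_1\cdots t_{i-1}$. It has size $2n$, and
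\[
h-1=\sum_{i=1}^n2^{i-1}t_1\cdots t_{i-1}\bigl((\overline x_i-x_i)(2u_i-1)-(1-2t_i)\bigr)-2^nt_1\cdots t_n .
\]
The large bracket vanishes on all models of the four clauses defining $t_i$. It is therefore a constant-size combination of their encodings. The last term is a multiple of the monomial of the long clause. This gives the refutation.

Now let $h$ be any positive score of degree less than $n$. Consider the assignments with $t_i=[x_i=u_i]$ for all $i$. They are parametrised by $(t,u)\in\{0,1\}^{2n}$, and for fixed $u$ each $x_i$ is an affine function of $t_i$. So the average $H(t)$ of $h$ over $u$ has degree less than $n$, and $H(t)>0$ for $t\ne\one$.

In a uniformly random such assignment, $u_i$ is independent of all variables to its left. Hence $\sum_tH(t)=0$. By the degree bound, also $\sum_t(-1)^{|t|}H(t)=0$. So $H$ sums to $0$ over each parity class, which is impossible for the class not containing $\one$.
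\end{proof}

\begin{rem}
This contradicts \cite[Theorem~3.11]{BBKMS} as stated. The gap is in Lemma~3.12 there, which multiplies $q_u$ by an existential variable that may lie to the right of $u$. The formulas $\IEq_n$ also show that the exponent in the bound on $\tau$ in Theorem~\ref{thm:char} must grow with $k$, since each of their countermodels uses all $2^n$ responses.
\end{rem}

One might hope that bounded alternation restores the relation. The following theorem shows that it does not, and covers every quantifier pattern.

\begin{thm}[size-degree]
\label{thm:degree}
The following hold for $\qsos$.
\begin{enumerate}
\item[(a)] If a QBF with prefix $\forall U_0\exists X\forall U\exists T$ (blocks may be empty) and $|X|=n$ has a refutation of Q-size $s\ge2$, then it has one of existential Q-degree $O(\sqrt{n\log s})$.
\item[(b)] For all large $n$ and all $n^3\le s\le2^n$, there is a QBF with prefix $\exists X\forall u$ and $|X|\le n$ that has a refutation of Q-size at most $s$ and requires existential Q-degree $\Omega(\sqrt{n\log s})$.
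\item[(c)] For all large $n$, there is a QBF with prefix $\exists X_1\forall u\exists X_2\forall v$ and at most $n$ variables that has a refutation of Q-size $O(n^2)$ and requires existential Q-degree $\Omega(n)$.
\end{enumerate}
\end{thm}

Part (a) is essentially what the argument of \cite{BBKMS}, modelled on \cite{BW}, does establish. We repeat it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:degree}(a)]
Assume first that $U_0$ is empty. Fix $1\le d\le n$ and call a monomial \emph{wide} if it has more than $d$ existential variables. Suppose a score $h$ is positive on some set $S$ of pairs and has fewer than $(1-\frac d{2n})^{-b}$ wide monomials, where $b\in\mathbb N$. We claim that some score of degree at most $d+b$ is positive on $S$.

We use induction on the number of existential variables in $h$. If there is no wide monomial, we are done. Otherwise $b\ge1$, and some existential literal $y$ occurs in at least a $\frac d{2n}$ fraction of the wide monomials. Induction applied to $h|_{y=0}$ gives a score $h_0$ of degree at most $d+b-1$ that is positive on $S\cap\{y=0\}$. Applied to $h|_{y=1}$, it gives a score $h_1$ of degree at most $d+b$ that is positive on $S\cap\{y=1\}$. As $y$ precedes all universal variables, $h_1+C\overline yh_0$ is a score, and for large $C$ it is positive on $S$. This proves the claim. Now take $b=d=\lceil\sqrt{2n\ln(2s)}\,\rceil$; if this exceeds $n$, there is nothing to prove.

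In general, choose an assignment $\nu$ to $U_0$ under which the $U_0$-part of the score is at most $0$. The remaining part, restricted by $\nu$, is a positive score for the restricted QBF. Replace it by a positive score $g$ of low degree. The function $1-2^{|U_0|}[U_0=\nu]$ is a score of degree $0$, by eq.~\eqref{eq:telescope} with $x=\nu$. Adding $C\,[U_0=\nu]\,g$ for large $C$ makes it positive.
\end{proof}

\subsection{Two tools}

The first tool is a standard interpolation estimate.

\begin{lem}
\label{lem:interp}
Let $Q$ be a univariate polynomial of degree at most $d$, where $d\ge1$. Suppose $|Q|\le\beta$ on $d+1$ points in arithmetic progression with difference $\theta$. If $J$ is an interval of length at most $3d\theta$ containing these points, then for all $a,a'\in J$
\[
|Q(a)|\le2^{10d}\beta\qquad\text{and}\qquad|Q(a)-Q(a')|\le2^{10d}\beta\,|a-a'|/\theta .
\]
\end{lem}

\begin{proof}
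We may assume that $J$ has length exactly $3d\theta$. Lagrange interpolation gives
\[
|Q|\le\beta\sum_{i=0}^d\frac{(3d)^d}{i!\,(d-i)!}=\beta\,\frac{(6d)^d}{d!}\le2^{9d}\beta\quad\text{on }J.
\]
By Markov's inequality for polynomials, $|Q'|\le\frac{2d^2}{3d\theta}2^{9d}\beta\le2^{10d}\beta/\theta$ on $J$.
\end{proof}

The second tool is a linear form of exponential range on which polynomials of low degree can be symmetrised. The construction and the method of proof are Sherstov's \cite{She13,She21}. We include a short proof of the version we need.

\begin{lem}
\label{lem:form}
For every $\ell\ge1$ there are a linear form $L(z)$ in $80\ell$ Boolean variables, with integer coefficients of absolute value at most $2^{\ell+1}$, and distributions $\mathcal D_a$ on $\{z:L(z)=a\}$ for all integers $|a|\le2^\ell$, with the following property. If $\deg P\le\ell$, then $a\mapsto\E_{\mathcal D_a}P$ is given by a polynomial of degree at most $\deg P$.
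\end{lem}

\begin{proof}
Let $N=2^{\ell+1}$, $m=40\ell$ and $\omega=\exp(2\pi\mathrm i/N)$. For $S\subseteq\{1,\dots,m\}$ let $\psi_S(y)=(-1)^{\sum_{j\in S}y_j}$. For $w\in\{0,\dots,N-1\}^m$ and uniform $y\in\{0,1\}^m$ put
\[
\Delta(w)=\sum_{|S|\le2\ell}\ \sum_{b=1}^{N-1}\bigl|\E_y\psi_S(y)\,\omega^{b\,w\cdot y}\bigr| .
\]
Each summand has the form $\prod_j|1\pm\omega^{bw_j}|/2$, whose square has mean $2^{-m}$ for uniform $w$. There are at most $(20e)^{2\ell}\le2^{12\ell}$ sets $S$. So $\Delta$ has mean at most $2^{12\ell}N2^{-20\ell}\le\frac14$, and we fix $w$ with $\Delta(w)\le\frac14$.

Fix $a$, and let $g(y)=\sum_{b=0}^{N-1}\omega^{b(w\cdot y-a)}=N\,[w\cdot y\equiv a \bmod N]$. Its Fourier coefficients $\hat g(S)=\E_y g\psi_S$ satisfy $\sum_{|S|\le2\ell}|\hat g(S)-[S=\emptyset]|\le\frac14$. So the matrix $G=(\hat g(S\triangle S'))_{|S|,|S'|\le\ell}$ differs from the identity by at most $\frac14$ in the $\ell_1$-operator norm. Let $\delta$ be the unit vector indexed by $\emptyset$, and let $c=G^{-1}\delta$. Then $\|c-\delta\|_1\le\sum_{j\ge1}4^{-j}=\frac13$. Consequently $g\cdot\sum_Sc_S\psi_S$ is non-negative, and its Fourier coefficients of order at most $\ell$ are $Gc=\delta$. It is thus the density of an $\ell$-wise uniform distribution on $\{y:w\cdot y\equiv a\bmod N\}$.

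Let $z=(y,y')$ and $L(z)=w\cdot y-N\sum_{j=1}^my'_j$. To sample from $\mathcal D_a$, draw $y$ from the distribution just constructed. The number $r=(w\cdot y-a)/N$ is an integer in $[0,m]$, and we draw $y'$ uniformly among the points of weight $r$. By symmetrisation, $\E[P\mid y]$ is a polynomial in $(y,r)$ of total degree at most $\deg P$, and hence such a polynomial in $(y,a)$. Its mean over $y$ is the same as under the uniform distribution, which does not depend on $a$.
\end{proof}

\subsection{Optimality for one universal block}

We construct a sparse polynomial whose sign has high threshold degree. The main step is a sparse polynomial with $d+1$ level sets, each of which controls all polynomials of degree $d$.

\begin{lem}
\label{lem:levels}
Let $m$ be large and $\sqrt m\le d\le m/64$. There is an integer polynomial $g(y_1,\dots,y_m)$ with at most $\frac12m^22^{16d^2/m}$ monomials and the following property. If $0\le i\le d$, $\deg Q\le d$ and $|Q|\le\beta$ on $\{y:g(y)=i\}$, then $|Q|\le9^m\beta$ on $\{0,1\}^m$.
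\end{lem}

\begin{proof}
Choose families $\mathcal A_0,\dots,\mathcal A_d$ of $r=\lceil2m\,2^{16d^2/m}\rceil$ independent random subsets of $\{1,\dots,m\}$ each, including every element with probability $\rho=8d/m$. Note that $(d+1)r\le\frac12m^22^{16d^2/m}\le m^22^{d/4}$. With positive probability both of the following hold.
\begin{enumerate}
\item[(i)] For each $i$, every set of size at most $d$ is disjoint from some member of $\mathcal A_i$.
\item[(ii)] Any two of the chosen sets $A,A'$ satisfy $|A'\setminus A|>d$.
\end{enumerate}
Indeed, a random set avoids a given set of size at most $d$ with probability at least $(1-\rho)^d\ge2^{-16d^2/m}$. So (i) fails with probability at most $(d+1)2^me^{-2m}$. The number $|A'\setminus A|$ is binomial with mean at least $7d$. By the Chernoff bound, (ii) fails with probability at most $m^42^{d/2}e^{-d}$. Both bounds tend to $0$. Now put
\[
g(y)=\sum_{i=0}^d\ i\sum_{A\in\mathcal A_i}\ \prod_{j\in A}y_j .
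\]

Observe that if $\deg Q\le d$ and $|Q|\le\beta$ on a Hamming ball of radius $d$ within a subcube, then $|Q|\le3^m\beta$ on that subcube. To see this, take the centre as the origin. The coefficient of a multilinear monomial of degree $j\le d$ is then a signed sum of $2^j$ values on the ball, and $\sum_j\binom mj2^j\le3^m$.

Let $A\in\mathcal A_i$. By (ii), $g=i$ at every point that is $1$ on $A$ and has at most $d$ further ones. Hence $|Q|\le3^m\beta$ on the subcube of points that are $1$ on $A$. By (i), these subcubes cover the ball of radius $d$ around $\one$. Applying the observation once more proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(b)]
Let $m=\lfloor n/401\rfloor$ and $d=\lfloor\min\{m/64,\sqrt{m\log s/48}\}\rfloor$. Then $d=\Omega(\sqrt{n\log s})$, and $d\ge\sqrt m$ for large $n$. Take $g$ from Lemma~\ref{lem:levels}, take $L$ from Lemma~\ref{lem:form} with $\ell=5m$, and let $\theta=2^{4m}$. Define
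\[
p(z,y)=2L(z)-2\theta g(y)-1 .
\]
This polynomial has $401m$ variables and at most $m^2s^{1/3}\le s$ monomials, and its values are odd. The QBF $\exists z,y\,\forall u.\ p\cdot(2u-1)>0$ has the positive score $p\cdot(2u-1)$. Every positive score has the form $P\cdot(2u-1)$, where $P$ has the same strict sign as $p$ everywhere.

Suppose $\deg P\le d$. Let $P^*(a,y)=\E_{z\sim\mathcal D_a}P(z,y)$, which has degree at most $d$ in $a$ and in $y$. Let $\beta$ be the maximum of $|P^*(i\theta,y)|$ over $0\le i\le d$ and $y\in\{0,1\}^m$. We have $\beta>0$, because $P^*(0,0)<0$.

If $g(y)=i$ with $0\le i\le d$, then $P^*(i\theta,y)<0<P^*(i\theta+1,y)$. So Lemma~\ref{lem:interp} gives $|P^*(i\theta,y)|\le2^{10d}\beta/\theta$ for all such $y$. Lemma~\ref{lem:levels} extends this to all $y$ at the price of a factor $9^m$. Therefore $\beta\le9^m2^{10d}2^{-4m}\beta<\beta$, a contradiction.
\end{proof}

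\subsection{Linear degree for two universal blocks}

With two blocks, the multiplier of the first universal variable cannot see the later existential variables. We use this to force the second multiplier to stay bounded.

\begin{proof}[Proof of Theorem~\ref{thm:degree}(c)]
Let $d\ge1$, take $L$ from Lemma~\ref{lem:form} with $\ell=33d$, and let $\theta=2^{32d}$. Put
\[
A=2(x_1+\dots+x_{2d+1})-(2d+1),\qquad R=y_1\cdots y_{d+1}\,(4L(z)-2),
\]
\[
h=A\,(2u-1)+A\,(2u-1)R\,(2v-1),
\]
and consider $\exists x\,\forall u\,\exists y,z\,\forall v.\ h>0$. This QBF has $O(d)$ variables, and $h$ is a positive score for it of size $O(d^2)$. It suffices to show that there is no positive score
\[
a(x)(2u-1)+b(x,u,y,z)(2v-1)
\]
of degree at most $d$.

Suppose there is one. Average over $x$ of weight $t$ and $z\sim\mathcal D_c$. This turns $a$ into $a^*(t)$ and $b|_{u=1}$ into $b^*(t,y,c)$, of degree at most $d$ in each of $t$, $y$ and $c$. We read off three inequalities.
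\begin{enumerate}
\item For $t>d$, $u=1$ and $y\ne\one$, both values of $v$ are feasible. So $|b^*(t,y,c)|<a^*(t)$ for all integers $|c|\le2^\ell$.
\item For $t\le d$, $u=0$ and $y\ne\one$, both values of $v$ are feasible. So $a^*(t)<0$.
\item For $t\le d$, $u=1$ and $y=\one$, both $(c,v)=(0,1)$ and $(c,v)=(1,0)$ are feasible. Adding the two inequalities and using item 2 gives
\[
G(t):=b^*(t,\one,0)-b^*(t,\one,1)>2|a^*(t)| .
\]
\end{enumerate}
Let $\beta_+$ and $\beta_-$ be the maxima of $|a^*|$ on $\{d+1,\dots,2d+1\}$ and on $\{0,\dots,d\}$. By Lemma~\ref{lem:interp}, $\beta_+\le2^{10d}\beta_-$.

For $t>d$ and $y\ne\one$, item 1 and Lemma~\ref{lem:interp} with nodes $0,\theta,\dots,d\theta$ give
\[
|b^*(t,y,0)-b^*(t,y,1)|\le2^{10d}\beta_+/\theta .
\]
The difference on the left has degree at most $d$ in the $d+1$ variables $y$, so its alternating sum over the cube vanishes. Thus $|G(t)|\le2^{11d+1}\beta_+/\theta$ for $t>d$. One more application of Lemma~\ref{lem:interp} yields, for all $t\le d$,
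\[
|G(t)|\le2^{21d+1}\beta_+/\theta\le2^{31d+1}\beta_-/\theta\le\beta_- .
\]
This contradicts item 3 at a point where $|a^*(t)|=\beta_-$.
\end{proof}

\section{Simulations}
\label{sec:sim}

We use a standard substitution (see, e.g., \cite{Ben}) that replaces a variable $z_i$ by $z_i'\oplus z_i''$. A \emph{halving restriction} fixes exactly one variable of each pair. Afterwards $z_i'\oplus z_i''$ is a literal of the other variable, and we identify this literal with $z_i$.

\begin{lem}
\label{lem:xor}
For any collection of fewer than $(4/3)^d$ monomials in the $z_i',z_i''$, some halving restriction turns each of them into $0$ or into a monomial with at most $d$ variables.
\end{lem}

\begin{proof}
Under a uniformly random halving restriction, a monomial meeting more than $d$ pairs survives with probability at most $(3/4)^d$. Take a union bound.
\end{proof}

Consider the formulas
\begin{align*}
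\Slice_n&=\exists z',z''\,\forall u.\ \sum_{i=1}^{2n+1}(z_i'\oplus z_i'')=n+u,\\
\Disj_n&=\exists x,y\,\forall u\,\exists t.\ (u\lor t_1\lor\dots\lor t_n)\land\bigwedge_{i=1}^n(\lnot x_i\lor\lnot y_i\lor\lnot u)\land(\lnot t_i\lor x_i)\land(\lnot t_i\lor y_i).
\end{align*}

\begin{thm}
\label{thm:incomp}
$\qns$ and $\qures$ are incomparable w.r.t.\ Q-size. More precisely:
\begin{enumerate}
\item[(a)] $\Slice_n$ has Q-size at most $4n+3$ in $\qns$ and at least $(4/3)^n$ in $\qures$.
\item[(b)] $\Disj_n$ has Q-size at most $n+1$ in $\qures$ and at least $2^n-1$ in $\qns$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The polynomial $q_u=2\sum_i(z_i'\overline{z_i''}+\overline{z_i'}z_i'')-2n-1$ equals $2u-1$ on feasible pairs, so it gives a unit score.

Suppose a $\qures$ refutation has fewer than $(4/3)^n$ reductions. Their conclusions contain only the variables $z',z''$. Apply Lemma~\ref{lem:xor} to the monomials of these clauses, obtaining a restriction $\rho$. Consider the first reduction, from $C\lor l$ to $C$, such that some extension of $\rho$ falsifies $C$. It exists, since otherwise every clause of the refutation would hold in all models of the matrix extending $\rho$, and there are such models. For the same reason, $C\lor l$ holds in all of these models.

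However, falsifying $C$ fixes at most $n$ of the $2n+1$ values $z_i$. The others can be chosen so that $\sum_iz_i$ is $n$ or $n+1$, as we wish. So some model extending $\rho$ falsifies both $C$ and $l$, a contradiction.

(b) In $\qures$, reduce to $\lnot x_i\lor\lnot y_i$ and derive $\lnot t_i$ for each $i$. Then derive $u$ and reduce it. For the lower bound, note that $u=1$ is feasible exactly when $\sum_ix_iy_i=0$, and $u=0$ is feasible exactly otherwise. So a unit score has $q_u+1=2\prod_i(1-x_iy_i)$. As a matrix indexed by $x$ and $y$, this is twice a tensor power of an invertible $2\times2$ matrix, so it has rank $2^n$. Each monomial has rank at most $1$.
\end{proof}

The system $\expns$ of \cite{CCKS} applies Nullstellensatz to the universal expansion of a QBF. In the expansion, each existential variable has one copy for every assignment to the universal variables on its left.

\begin{prop}
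W.r.t.\ size, $\expns$ is incomparable with each of $\qns$, $\qsa$ and $\qsos$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:ieq}, $\IEq_n$ has linear-size refutations in all three systems. Its expansion contains one copy of the long clause for each $\mu\in\{0,1\}^n$. If the copy for $\mu$ is omitted, we satisfy all other clauses by setting every copy of $x_i$ to $\mu_i$ and the copies of $t_i$ according to their definitions. So all $2^n$ copies are needed.

For the other direction take
\[
\Par_n=\exists x\forall u\exists t.\ (t_1\leftrightarrow x_1)\land(u\ne t_n)\land\bigwedge_{i=2}^n(t_i\leftrightarrow t_{i-1}\oplus x_i).
\]
It requires Q-size $\exp(\Omega(n))$ in $\qsos$ by \cite[Corollary~4.4]{BBKMS}, whose proof needs the size-degree relation only in the form of Theorem~\ref{thm:degree}(a). Its expansion has two copies $t^0,t^1$ of $t$. Put $r_i=(1-2t_i^0)(1-2t_i^1)$. Each of $r_1-1$, $r_i-r_{i-1}$ and $r_n+1$ vanishes on all models of a constant number of clauses, so it has a constant-size derivation. Finally, $(r_n+1)-\sum_{i\ge2}(r_i-r_{i-1})-(r_1-1)=2$.
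\end{proof}

\section{Limits of strategy extraction}
\label{sec:limits}

For $f\colon\{0,1\}^X\to\{0,1\}^U$ let $\Phi_f=\exists X\forall U.\ U\ne f(X)$, whose only countermodel is $f$. We show that committing to any single countermodel can make refutations exponentially longer.

\begin{thm}
\label{thm:commit}
For each of $\qns$ and $\qsos$, there are polynomial-size QBFs $\Psi_n$ with prefix $\exists X\forall U\exists T$, $|X|=O(n)$ and $|U|\le2$ such that
\begin{enumerate}
\item $\Psi_n$ has a refutation of Q-size $O(n)$, and
\item for every countermodel $f$ of $\Psi_n$, the QBF $\Phi_f$ requires Q-size $2^{\Omega(\sqrt n)}$.
\end{enumerate}
\end{thm}

The case of $\qsos$ rests on the following lemma. Let $\Pi$ be the plane $a_1+a_2+a_3=0$ in $\mathbb R^3$. The proof finds a scale at which the polynomials are almost homogeneous, in the spirit of Newman's lower bound for rational approximation \cite{New}.

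\begin{lem}
\label{lem:plane}
Let $D\ge1$ be an integer. There are no polynomials $F_1,F_2,F_3$ on $\Pi$ of degree less than $D$ such that the following hold for each $i$ and each integer point $a\in\Pi$ with $\|a\|_\infty\le2^{28D^2}$:
\begin{enumerate}
\item[(i)] $|F_i(a)|\le-F_1(a)-F_2(a)-F_3(a)$;
\item[(ii)] if $a_j<0$ for both $j\ne i$, then $F_i(a)>0>F_i(-a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma_i\subseteq\Pi$ consist of the points whose two coordinates other than $a_i$ are $\gamma_r=(-D,-r)$, for $r=1,\dots,D$. Let $\Gamma=\Gamma_1\cup\Gamma_2\cup\Gamma_3$. In these two coordinates, a homogeneous polynomial $H$ of degree $k<D$ satisfies
\[
H(a)=\sum_{r=1}^{k+1}H(\gamma_r)\prod_{\substack{r'\le k+1\\ r'\ne r}}\frac{\det(a,\gamma_{r'})}{\det(\gamma_r,\gamma_{r'})} .
\]
For $a\in\Gamma$ the numerators have absolute value at most $4D^2$, and the denominators have absolute value $D|r-r'|$. Hence
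\begin{equation}
\label{eq:hom}
\max_\Gamma|H|\le\frac{(8D)^k}{k!}\max_{\Gamma_i}|H|\le2^{12D}\max_{\Gamma_i}|H| .
\end{equation}

Suppose the $F_i$ exist. Let $F_i^{(k)}$ be the homogeneous part of $F_i$ of degree $k$, and let $c_k=\max_i\max_\Gamma|F_i^{(k)}|$. By (ii), not all $c_k$ vanish. Put $B=2^{15D/1}/2^{D}=2^{14D}$. For $j=0,\dots,2D$, consider the largest $k$ maximising $c_kB^{jk}$. It is non-decreasing in $j$ and takes at most $D$ values, so it takes the same value $k$ at three consecutive indices $j-1,j,j+1$. With $t=B^j$, comparison at $j-1$ and $j+1$ gives $c_lt^l\le c_kt^k/B$ for all $l\ne k$. Setting $\eta=Dc_kt^k/B$, we obtain
\[
|F_i(ta)-t^kF_i^{(k)}(a)|\le\eta\qquad\text{for all $i$ and all }a\in\pm\Gamma .
\]
The points $ta$ lie in the range of the hypothesis, as $2D\,B^{2D-1}\le2^{28D^2}$.

Let $a\in\Gamma_i$. If $k$ is even, then $t^kF_i^{(k)}(a)$ is within $\eta$ of both $F_i(ta)>0$ and $F_i(-ta)<0$. So $t^k|F_i^{(k)}(a)|\le\eta$. If $k$ is odd, we add (i) at $ta$ and at $-ta$. The parts of degree $k$ cancel on the right, and
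\[
2t^k|F_i^{(k)}(a)|-2\eta\le|F_i(ta)|+|F_i(-ta)|\le6\eta .
\]
In both cases $t^k|F_i^{(k)}|\le4\eta$ on $\Gamma_i$. By eq.~\eqref{eq:hom}, $c_kt^k\le2^{12D}\cdot4D\,c_kt^k/B$. For $D\ge2$ we have $4D<2^{2D}$, which gives the contradiction $c_kt^k<c_kt^k$. For $D=1$ the $F_i$ are constant and (ii) already fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:commit}]
\emph{The case of $\qns$.} Take $\Psi_n=\Slice_n$, for which item 1 is Theorem~\ref{thm:incomp}(a). A unit score for $\Phi_f$ has $q_u=1-2f$. If its size is less than $(4/3)^d$, then Lemma~\ref{lem:xor} restricts $f$ to a Boolean function of $z$ of degree at most $d$. This function is $1$ at weight $n$ and $0$ at weight $n+1$, so its sensitivity is at least $n+1$. The sensitivity of a Boolean function of degree $d$ is at most $2d^2$ \cite{NS}. Hence $d=\Omega(\sqrt n)$.

\medskip\noindent
\emph{The case of $\qsos$.} Take $L$ from Lemma~\ref{lem:form} with $\ell=n$. On disjoint variables let $L_1=L(z^1)$ and $L_2=L(z^2)$, and put $L_3=-L_1-L_2$. Read two universal variables as a number $i\in\{0,1,2,3\}$. Let $\Psi_n$ arise from
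\[
\exists z^1,z^2\ \forall i.\ (i=0)\lor(L_i<0)
\]
by replacing every existential variable by the XOR of two. The table $p_0=0$ and $p_i=L_i+\frac13$ for $i=1,2,3$ is a winning signed strategy of size $O(n)$. So item 1 follows from Theorem~\ref{thm:char}.

Let $d$ be maximal such that $D=2d+1$ satisfies $28D^2\le n$. Suppose that $\Phi_f$ has a refutation of Q-size $s$ with $(s+1)^2<(4/3)^d$. Apply Theorem~\ref{thm:char} and then Lemma~\ref{lem:xor}. We obtain polynomials $P_0,\dots,P_3$ in $z^1,z^2$ of degree at most $d$ and with sum $1$. We also obtain a restriction $f'$ of $f$ such that at every point
\[
f'\in\{1,2,3\},\qquad L_{f'}\ge0,\qquad P_i\le0\ \text{ for }i\ne f' .
\]
In particular $P_{f'}>\sum_{i\ne f'}|P_i|$. For $i=1,2,3$ let
\[
W_i=2P_i^2-(P_1^2+P_2^2+P_3^2).
\]
Then $W_i>0$ where $f'=i$, and $W_i<0$ elsewhere. Also $|W_i|\le P_1^2+P_2^2+P_3^2=-W_1-W_2-W_3$.

Let $F_i(a)$ be the mean of $W_i$ for independent $z^1\sim\mathcal D_{a_1}$ and $z^2\sim\mathcal D_{a_2}$. Applying Lemma~\ref{lem:form} to each monomial shows that $F_i$ is a polynomial on $\Pi$ of degree at most $2d<D$. Condition (i) of Lemma~\ref{lem:plane} is preserved by averaging. If $a_j<0$ for both $j\ne i$, then $f'=i$ at all points with $(L_1,L_2,L_3)=a$. As $a_i>0$, we have $f'\ne i$ at all points with $(L_1,L_2,L_3)=-a$. So (ii) holds too, contradicting the lemma.
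\end{proof}

Let $C$ assign a number to each multi-output Boolean function, for instance its least size in some computational model. Say that $C$ \emph{characterises} a proof system if the following holds on all false QBFs $\exists X\forall U\exists T.\,\phi$. The least Q-size and the least value $C(f)$ of a countermodel $f$ are each bounded by a fixed polynomial in the other and in $|X|+|U|$.

\begin{cor}
\label{cor:nomodel}
No measure $C$ characterises $\qns$, $\qsa$ or $\qsos$.
\end{cor}

\begin{proof}
Otherwise $\Psi_n$ has a countermodel $f$ with $C(f)=n^{O(1)}$. Then $\Phi_f$ has a refutation of Q-size $n^{O(1)}$, contradicting Theorem~\ref{thm:commit}.
\end{proof}

\begin{rem}
The conclusion persists if the polynomials may also depend on the length of the QBF, provided that $f$ has circuits of size polynomial in $C(f)+|X|+|U|$. In that case $\Phi_f$ has a short Tseitin encoding. For $\qsos$, two universal variables are needed. With only one, the positive scores and the polynomial threshold functions computing countermodels are the same up to adding a small constant.
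\end{rem}

\section{Conclusion}
\label{sec:concl}

Signed strategies characterise Q-size in all three systems, and they cannot be replaced by any model of single countermodels. The size-degree trade-off of $\qsos$ is now known up to a constant factor for every quantifier pattern and all $n^3\le s\le2^n$.

Some quantitative gaps remain. Corollary~\ref{cor:eq} leaves a factor of $2$, and we do not know whether the bound $2^{\Omega(\sqrt n)}$ in Theorem~\ref{thm:commit} can be raised to $2^{\Omega(n)}$. The formulas in Theorem~\ref{thm:degree}(b),(c) and in the $\qsos$ case of Theorem~\ref{thm:commit} are obtained by the probabilistic method, and explicit versions would be of interest. Finally, we have not compared the systems with the strategy-based variants of Nullstellensatz that are also introduced in \cite{CCKS}.

\end{document}
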